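\documentclass[aps,prb,onecolumn,amssymb,amsmath]{revtex4}

\begin{document}

\title{Infinite sequence of dynamic transitions and hidden order in strongly driven arrays of Josephson junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the fully frustrated Josephson-junction array driven by a uniform alternating current of large amplitude $I_0$ and arbitrary frequency $\Omega$. At zero temperature we prove that two checkerboard phases, carrying only even and only odd harmonics of the chirality, alternate infinitely often. Their boundaries approach the solutions of $\sin(2I_0/\Omega)=-\mathrm{sech}(\pi/2\Omega)$. Each boundary consists of two continuous transitions enclosing a third phase, of asymptotic width $(\pi/24I_0)\tanh(\pi/2\Omega)$. All three phases are stable uniformly in the size of the array, and survive thermal noise for sizes and times exponentially large in $1/T$. For $I_0\to\infty$ at fixed $I_0T$, the steady state is obtained exactly and selects the same even and odd phases. In particular, the windows in which the dynamic order parameter vanishes, previously classified as disordered, are ordered. The amplitudes of the harmonics are also obtained.
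\end{abstract}

\maketitle

\section{Introduction}

A many-body system forced periodically in time can acquire an order that shows itself in the shape of its response over a cycle. The standard example is the kinetic Ising model in an oscillating field, where the cycle-averaged magnetization sets in at a dynamic phase transition.\cite{ising}

The fully frustrated Josephson-junction array offers the same Z$_2$ symmetry in a system whose dynamics is fixed by circuit equations. Its equilibrium chiral transition has been studied extensively,\cite{equil} and dynamic transitions have been simulated under direct currents and staggered fields.\cite{other} For uniform alternating currents, Jeon, Lim, Kim, and Choi\cite{jeon} found numerically that the dynamic order parameter $Q$ vanishes and reappears as the amplitude is raised. They identified the windows with $Q=0$ as disordered, and suggested that the ordered regions keep recurring. The dependence on the frequency was simulated subsequently.\cite{lim} Analytical work on the driven array has relied on the $2\times2$ checkerboard ansatz,\cite{benz} treated by formal high-frequency expansions which express Shapiro-step widths through Bessel functions.\cite{marino,marconi} To our knowledge, it has remained open whether the alternation continues indefinitely, where the transitions lie, what their nature is, and whether the checkerboard motion is stable in a large array.

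In this paper we settle these questions for strong driving, with no restriction on the frequency. We prove that the alternation never ends and determine its boundaries. Between each pair of neighboring windows we find a narrow additional phase, entered and left continuously. The checkerboard motion is shown to be stable against all small perturbations, with constants independent of the size, which gives control of thermal noise on exponentially large scales. We then determine the noisy steady state in the limit of strong driving and low temperature. It has full chirality order in the $Q=0$ windows as well as in the others.

The presentation has five parts. Section II sets up the model and establishes the zero-temperature phases and their stability. Section III treats finite temperatures, first the lifetime of the phases and then the steady state. Section IV gives the dynamic order parameter and the higher harmonics. Section V summarizes the results and their limits.

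\section{Fully Frustrated Array under Strong Alternating Current}

We take the model and units of Ref.~\onlinecite{jeon}: an $L\times L$ array of resistively shunted junctions, with $L$ even, under fluctuating twist boundary conditions.\cite{ftbc} Let $\theta=(\theta^x,\theta^y)$ denote the gauge-invariant phase differences, twist included, on the bonds leaving each grain $(x,y)$ in the positive directions. Their directed sum around every plaquette is $\pi$ modulo $2\pi$. Such configurations form a compact connected flat manifold. Its tangent space is spanned by the lattice gradients and the two uniform bond fields, and we write $P$ for the orthogonal projection onto this space. Current conservation and the two twist equations are the gradient and uniform components of
\begin{equation}
d\theta=-P\sin\theta\,dt+\mathbf 1^x\,dA+\sqrt{2T}\,P\,dW,\qquad A(t)=a\cos\Omega t,\quad a\equiv I_0/\Omega. \label{eom}
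\end{equation}
Here $\mathbf 1^x$ is the indicator of the $x$ bonds, $W$ consists of independent Wiener processes, and the origin of time has been shifted by half a period.

Put $\sigma=(-1)^{x+y}$. The chirality of a plaquette is the sign of the directed sum of $\sin\theta$ around it, and $m(t)$ is the average of $\sigma$ times the chirality. With an overbar for the average over a period, we define
\begin{equation}
m_n=\overline{m(t)e^{-in\Omega t}},\qquad Q=|m_0|,\qquad \tau=\frac\pi\Omega,\qquad \nu=\frac{\tau}{2},\qquad \chi(a)=1+\cosh\nu\,\sin2a .
\end{equation}
The frequency is fixed throughout. The letters $c$ and $C$ denote positive constants which may depend on it.

At $T=0$ the checkerboard configurations $\theta^x=\Phi+\sigma(\pi/2-v)$, $\theta^y=-\sigma v$ are preserved by Eq.~(\ref{eom}), and obey the known reduced equations\cite{benz,marconi}
\begin{equation}
\dot\Phi=-\sin v\sin\Phi+\dot A,\qquad 2\dot v=\cos v\cos\Phi-\sin v, \label{red}
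\end{equation}
with $m=\mathrm{sgn}(\cos v\cos\Phi+\sin v)$. The strip $|v|\le\pi/2$ is forward invariant and contains both ground states. There are two symmetries. Translation by one grain sends $(\Phi,v)$ to $(\Phi+\pi,-v)$ and reverses $m$. The other sends $(\Phi(t),v(t))$ to $(-\Phi(t+\tau),v(t+\tau))$. We label a periodic solution by its mean phase $\alpha=\overline\Phi$.

\medskip\noindent\textbf{Theorem 1.} \textit{For every $\Omega>0$ there is an $a_0$ such that the range $a>a_0$ splits into infinitely many windows, in the cyclic order even, mixed, odd, mixed. Inside each window, almost every solution of Eq.~(\ref{red}) in the strip converges to one of the following stable periodic solutions.}

(i) \textit{Even: two solutions, $\alpha=0,\pi$, with $m(t+\tau)=m(t)$.}

(ii) \textit{Odd: two solutions, $\alpha=\pm\pi/2$, with $m(t+\tau)=-m(t)$ and hence $Q=0$.}

(iii) \textit{Mixed: four solutions, $\alpha=\pm\alpha_*,\ \pi\pm\alpha_*$, with $0<\alpha_*<\pi/2$.}

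\noindent\textit{There is one mixed window for each zero of $\chi$, within $O(a^{-1/2}\ln a)$ of it. The even windows lie on the side $\chi>0$ and the odd windows on the side $\chi<0$. The mixed window has width}
\begin{equation}
\Delta I_0=\frac{\pi}{24I_0}\tanh\Big(\frac{\pi}{2\Omega}\Big)\big[1+O(a^{-2/5})\big], \label{width}
\end{equation}
\textit{and both of its ends are supercritical pitchfork bifurcations.}

\medskip\noindent\textit{Proof.} The drive enters through $E=e^{iA}$, which is not small. We first find a norm in which it is, using Young integration as in Ref.~\onlinecite{young}. The $p$-variation of $G$ on $[0,2\tau]$ is the supremum of $(\sum|G(t_{i+1})-G(t_i)|^p)^{1/p}$ over partitions. For continuous $f$, let $\|f\|$ be the sum of its supremum norm and its $9/4$-variation; this defines a Banach algebra. Let $\|g\|_*$ be the $5/3$-variation of $\int_0^tg$. Since $4/9+3/5>1$, Young's inequality\cite{young} gives
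\begin{equation}
\|fg\|_*\le C\|f\|\,\|g\|_* . \label{young}
\end{equation}
Integration is bounded from $\|\cdot\|_*$ to $\|\cdot\|$. So is the operator $R_\mu$, $\mu>0$, which gives the periodic solution of $\dot f+\mu f=g$.

Let $d(t)$ be the distance from $t$ to the nearest multiple of $\tau$. In a shell $d\le d(t)\le2d$, integration by parts bounds $\int_JE$ by $\min(|J|,C/ad)$ for any interval $J$. The shell therefore contributes at most $C[d\,(ad)^{-2/3}]^{3/5}=Ca^{-2/5}d^{1/5}$ to $\|E\|_*$. Summing over dyadic shells, and adding the cores $d(t)\le a^{-1/2}$, we obtain
\begin{equation}
\|E\|_*+\|\partial_aE\|_*\le C\epsilon,\qquad \epsilon\equiv a^{-2/5},
\end{equation}
where Eq.~(\ref{young}) has been used for $\partial_aE=i\cos(\Omega t)E$.

Write $\Phi=\alpha+\beta+A$ with $\overline\beta=0$, and seek periodic solutions of
\begin{equation}
2\dot v+v=\cos v\cos\Phi+v-\sin v,\qquad \dot\beta=-\sin v\sin\Phi-F,\qquad F=-\overline{\sin v\sin\Phi}. \label{ls}
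\end{equation}
These equations are analytic in $v$, $\beta$, and $z_\pm=e^{\pm i(\alpha+A)}$ for the above norms. By the implicit function theorem they have a unique small solution, which is a convergent power series in $z_\pm$. The series for $v$ is odd, and those for $\beta$ and $F$ are even and start at second order. A term of degrees $j,l$ in $z_+,z_-$ is proportional to $e^{i(j-l)\alpha}$. It is bounded by $(C\epsilon)^{j+l}$, and so is its $a$ derivative. The small periodic solutions of Eq.~(\ref{red}) correspond exactly to the zeros of $F(\alpha)$.

By uniqueness and the two symmetries, $F$ is odd and $\pi$-periodic. For the same reason, the solutions at $\alpha=0,\pi$ and $\alpha=\pm\pi/2$ have the properties stated in (i) and (ii). Hence
\begin{equation}
F=\sum_{j\ge1}f_j\sin2j\alpha=\sin2\alpha\;g(\cos2\alpha),\qquad g(\zeta)=f_1+2f_2\zeta+O(\epsilon^6), \label{F}
\end{equation}
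where the estimate also holds after differentiation in $\zeta\in[-1,1]$ or in $a$.

To find the leading parts of $f_1$ and $f_2$, we set $z_+=E$ and $z_-=0$. Let $u$ be the periodic solution of $2\dot u+u=E$, and put $D=\overline{uE}=\overline{u^2}$. Let $b$ be the solution of $\dot b=uE-D$ with zero mean. Order by order, Eq.~(\ref{ls}) gives $v_1=u/2$, $\beta_2=ib/4$, $F_2=iD/4$, and
\begin{equation}
2\dot v_3+v_3=\frac{u^3}{48}-\frac{Eu^2}{16}-\frac{Eb}{8},\qquad F_4=\frac i2\,\overline{E\Big(v_3-\frac{u^3}{48}-\frac{bu}{8}\Big)} .
\end{equation}
The function $\tilde u(t)=u(-t)$ obeys $\tilde u-2\dot{\tilde u}=E$, so that $\overline{Ev_3}=\overline{\tilde u(2\dot v_3+v_3)}$. Integration by parts yields
\[
\overline{Eu^3}=\overline{u^4},\qquad \overline{Eub}=0,\qquad \overline{E\tilde uu^2}=\tfrac23\overline{\tilde uu^3}+\tfrac13\overline{u^4},\qquad \overline{E\tilde ub}=\overline{\tilde u^2b}+\overline{E\tilde uu^2}-D^2 .
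\]
Since $f_j$ is $2i$ times the coefficient of $e^{2ij\alpha}$, we arrive at
\begin{equation}
f_1=-\frac D2+O(\epsilon^4),\qquad f_2=\frac5{48}\overline{\tilde uu^3}+\frac1{12}\overline{u^4}+\frac18\big(\overline{\tilde u^2b}-D^2\big)+O(\epsilon^6). \label{f12}
\end{equation}

These averages are evaluated by stationary phase in $u(t)=\frac12\int_{-\infty}^te^{-(t-t')/2}E(t')dt'$. Each maximum of $A$ contributes $\kappa=(\tau/2\Omega a)^{1/2}e^{i(a-\pi/4)}$, and each minimum contributes $\kappa^*$. Thus $u(t+\tau)=u(t)^*$, and for $0<t<\tau$,
\begin{equation}
u=Ue^{-t/2}+O\big(\min\{a^{-1/2},1/ad(t)\}\big),\qquad U=\frac{\mathrm{Re}\,\kappa}{1-e^{-\nu}}+i\,\frac{\mathrm{Im}\,\kappa}{1+e^{-\nu}}. \label{u}
\end{equation}
The remainder has integral $O(a^{-1}\ln a)$ in absolute value. The same formula holds for $\partial_au$, with $i\kappa$ in place of $\kappa$. Consequently
\begin{equation}
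D=\frac{\chi(a)}{2\Omega a\sinh\nu}+O(a^{-3/2}\ln a),\qquad \partial_aD=\frac{\coth\nu\,\cos2a}{\Omega a}+O(a^{-3/2}\ln a). \label{D}
\end{equation}
Likewise $a^2f_2$ equals a smooth periodic function of $a$, up to $O(\epsilon)$.

At a zero of $\chi$, $U^2$ is purely imaginary and $|U|^2=|\kappa|^2/(1+e^{-\tau})$. On $(0,\tau)$ we have $\tilde u\simeq U^*e^{-(\tau-t)/2}$. The function $b-u^2$ is continuous with derivative $u^2-D$, so $b$ is constant there to leading order. The conditions $\overline b=0$ and $b(t+\tau)=b(t)^*$ fix this constant as $U^2(1+e^{-\tau})/2$. To leading order, therefore, $\overline{\tilde uu^3}=0$ and $\overline{\tilde u^2b}=-\overline{u^4}=|U|^4(1-e^{-2\tau})/2\tau$. This gives
\begin{equation}
f_2=\frac{\pi\tanh\nu}{192\,\Omega^3a^2}\,[1+O(\epsilon)]>0\qquad(\chi=0). \label{f2}
\end{equation}

Next we relate $F$ to the dynamics. By Eq.~(\ref{young}) and the implicit function theorem for the initial-value problem, the period map of $(\Phi-A,v)$ is $C^2$ close to the one for $z_\pm=0$. The latter fixes the circle $v=0$ pointwise and contracts the strip onto it. A normally attracting circle persists under such perturbations, together with its stable foliation.\cite{hps} On the perturbed circle the map preserves orientation, and its fixed points are the zeros of $F$. Every orbit in the strip therefore converges to one of them.

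The Floquet multipliers at such a point are $1+O(\epsilon)$ and $e^{-\tau}+O(\epsilon)$. Let $\lambda$ be the exponent of the first, and $\ell(t)=(1,0)+O(\epsilon)$ its periodic left vector. Differentiating Eq.~(\ref{ls}) shows that $\xi=(1+\partial_\alpha\beta,\partial_\alpha v)$ solves the linearized equations with source $(-F',0)$. Averaging $d(\ell\cdot\xi)/dt=\lambda\,\ell\cdot\xi-F'\ell_1$ over a period gives
\begin{equation}
\lambda=F'(\alpha)[1+O(\epsilon)]. \label{lam}
\end{equation}
Zeros with $F'<0$ are thus sinks. Those with $F'>0$ are saddles, which attract only a set of measure zero.

Now fix a small $\delta>0$. Where $|\chi|\ge\delta$, Eqs.~(\ref{F})--(\ref{D}) show that $g$ has the sign of $-\chi$ on all of $[-1,1]$, with $|g|\ge c/a$. This gives cases (i) and (ii). On each interval where $|\chi|<\delta$, Eqs.~(\ref{D}) and (\ref{f2}) give $g'>0$ and $\partial_ag\ne0$. So $g(1)$ and $g(-1)$ each vanish exactly once there, within $O(a^{-1/2}\ln a)$ of the zero of $\chi$. We have case (i) if $g(1)<0$ and case (ii) if $g(-1)>0$.

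In between, $g$ has a single root $\cos2\alpha_*$, at which $F'=-2g'\sin^22\alpha_*<0$, while the multiples of $\pi/2$ are saddles. The root moves through $[-1,1]$ with nonzero speed $-\partial_ag/g'$, so both bifurcations are supercritical pitchforks. Finally, $g(1)-g(-1)\simeq4f_2$, and $|\partial_ag|\simeq1/2\Omega a$ because $|\cos2a|=\tanh\nu$ at a zero of $\chi$. The width in $a$ is thus $8\Omega af_2[1+O(\epsilon)]$, which is Eq.~(\ref{width}). \hfill$\square$

\medskip
The odd windows occupy the asymptotic fraction $\pi^{-1}\arccos(\mathrm{sech}\,\nu)$ of the amplitude axis. This fraction tends to $1/2$ at low frequencies. At high frequencies the odd windows shrink onto the zeros of $J_0(a)$. The splitting of an exchange of stability into two pitchforks has a known counterpart in the perturbed overdamped pendulum;\cite{iso} here it is produced by the array itself.

For $\Omega/2\pi=0.08$, the condition $\chi<0$ gives $0.81<I_0<1.56$, $2.39<I_0<3.14$, and so on. Although these amplitudes are not large, this agrees with Ref.~\onlinecite{jeon}, which reports $Q=0$ at $I_0=1.2$ and $1.5$, and $Q>0$ at $I_0=2.0$ and $2.2$. The first threshold, observed near $1.01$, is only roughly reproduced.

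So far the checkerboard form has been assumed. We now allow arbitrary perturbations.

\medskip\noindent\textbf{Theorem 2.} \textit{For $a_0(\Omega)$ large enough, let $\theta^0(t)$ be any of the stable solutions of Theorem 1. The propagator of $\dot\xi=-P(\cos\theta^0)\xi$ on the whole tangent space satisfies $|\mathcal U(t,t')|\le Ke^{-\gamma(t-t')}$ for $t\ge t'$ in the Euclidean norm. The constants $K,\gamma>0$ depend on $\Omega$ and $a$ but not on $L$.}

\medskip\noindent\textit{Proof.} On the orbit, $\cos\theta^y=\cos v$ and $\cos\theta^x=\cos v-w-\sigma s$, where $w=\cos v-\cos\Phi\sin v$ and $s=\sin\Phi\cos v$. For each wave vector $\mathbf k\ne0$ the tangent space contains one gradient wave. The fraction of its squared norm on the $x$ bonds is
\[
X(\mathbf k)=\sin^2(k_x/2)/S,\qquad S=\sin^2(k_x/2)+\sin^2(k_y/2).
\]
At $\mathbf k=0$, the uniform $y$ field decouples and decays at the rate $\cos v$, and the uniform $x$ field has $X=1$.

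The factor $\sigma$ couples $\mathbf k$ only to $\mathbf k+(\pi,\pi)$, whose fraction we call $Y$. After a choice of constant phases, the equation splits into the orthogonal blocks
\begin{equation}
\dot p=(Xw-\cos v)p+\sqrt{XY}\,sq,\qquad \dot q=(Yw-\cos v)q+\sqrt{XY}\,sp. \label{block}
\end{equation}
Since $SX+(2-S)Y=1$, we may label each pair so that $(X,Y)\in[\frac12,1]\times[0,\frac12]$. This rectangle is compact and independent of $L$. It therefore suffices to show that both Floquet exponents are negative at each of its points. The corner $(1,\frac12)$ is the linearization of Eq.~(\ref{red}).

In the norm $\|\cdot\|_*$ we have $w=1+O(\epsilon^2)$ and $s=\sin(\alpha+A)+O(\epsilon^3)$. The exponents are thus within $O(\epsilon)$ of $X-1$ and $Y-1$, and only the first one for $X\ge3/4$ needs attention. There the substitution $q=\sqrt{XY}\rho p$ gives
\[
\dot\rho+(X-Y)w\rho=s-XYs\rho^2 .
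\]
By contraction this has a periodic solution $\rho=R_{X-Y}s+O(\epsilon^3)$, analytic in $X$ and $Y$. The exponent is $\lambda(X,Y)=\overline{Xw-\cos v+XYs\rho}$. Because $\partial_X\lambda=1+O(\epsilon^2)>0$, it is largest at $X=1$, where
\begin{equation}
\lambda(1,Y)=-\overline{\cos\Phi\sin v}+\sum_{n\in\mathbb Z}J_n^2(a)\sin^2\!\Big(\alpha+\frac{n\pi}2\Big)G_n(Y)+O(\epsilon^4).
\end{equation}
This estimate may be differentiated in $Y$, and
\begin{equation}
G_n(Y)=\frac{Y(1-Y)}{(1-Y)^2+n^2\Omega^2},\qquad G_n'(Y)=\frac{(1-Y)^2+(1-2Y)n^2\Omega^2}{[(1-Y)^2+n^2\Omega^2]^2}>0\quad(0\le Y\le\tfrac12). \label{G}
\end{equation}
If $|\chi|\ge\delta$, then $\lambda(1,Y)\le\lambda(1,\frac12)+O(\epsilon^4)\le-c/a+O(a^{-8/5})<0$. If $|\chi|<\delta$, then $|\sin2a|$ is bounded away from one, so both $J_0^2$ and $J_1^2$ exceed $c/a$. The terms $n=0,1$ then make $\partial_Y\lambda(1,Y)$ positive, and $\lambda(1,Y)\le\lambda(1,\frac12)<0$ by Eq.~(\ref{lam}). \hfill$\square$

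\section{Dynamic Order at Finite Temperatures}

We turn to the thermal noise. The uniform stability just obtained protects each phase on very large scales, even though $P$ couples all the bonds.

\medskip\noindent\textbf{Theorem 3.} \textit{Start Eq.~(\ref{eom}) on an orbit $\theta^0$ of Theorem 2. There are $r_0,c>0$, depending only on $\Omega$ and $a$, such that for $r\le r_0$, $T\le cr^2$, and all $L$ and $t_1$,}
\begin{equation}
\mathrm{Prob}\big\{|\theta_e(t)-\theta^0_e(t)|>r\ \text{for some bond $e$ and some } t\le t_1\big\}\le2L^2(1+t_1)\,e^{-cr^2/T}. \label{life}
\end{equation}

\noindent\textit{Proof.} Constants here may depend on $a$ but not on $L$. Define $\mathsf S(t)=\int_t^\infty\mathcal U(t',t)^{\top}\mathcal U(t',t)dt'$. Then $\frac12\le\mathsf S\le K^2/2\gamma$, and $d(\xi\cdot\mathsf S\xi)/dt=-|\xi|^2$ along the linearized flow. Put $r_0=\gamma/2K^2$. If $\cos\theta^0$ is replaced by any diagonal matrix within $r_0$ of it, we still have
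\begin{equation}
d(\xi\cdot\mathsf S\xi)/dt\le-\tfrac12|\xi|^2. \label{contr}
\end{equation}

The deviation $\xi=\theta-\theta^0$ obeys $d\xi=-PN\,dt+\sqrt{2T}P\,dW$, with $N_e=\int_0^{\xi_e}\cos(\theta_e^0+\eta)d\eta$. We modify this equation by truncating $\eta$ to $[-r_0,r_0]$ inside the cosine. The two processes agree until some $|\xi_e|$ exceeds $r_0$, so it suffices to prove the bound for the modified one. For that process Eq.~(\ref{contr}) holds everywhere, also for the difference of two solutions.

It\^o's formula now gives $\langle|\xi(t)|^2\rangle\le CTL^2$ for all $t$, and $|PN|\le|\xi|$. The process is invariant in law under translations preserving $\sigma$, which divide the bonds into four classes of equal size. Hence $\langle\xi_e^2\rangle\le CT$ and $\langle(PN)_e^2\rangle\le CT$ for every bond. Integrating the equation over a unit time shows that $\Xi=\sup_{j\le t\le j+1}|\xi_e(t)|$ has mean at most $C\sqrt T$.

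Shift $W$ by a path $h$. By Eq.~(\ref{contr}), $\xi(t)$ changes by at most
\[
C\sqrt T\int_0^te^{-c(t-t')}|\dot h|\,dt'\le C\sqrt T\Big(\int|\dot h|^2dt'\Big)^{1/2}.
\]
Gaussian concentration for Lipschitz functionals\cite{ledoux} then gives $\mathrm{Prob}\{\Xi>\langle\Xi\rangle+r/2\}\le e^{-cr^2/T}$. A sum over bonds and unit intervals completes the proof. \hfill$\square$

\medskip
While all bonds are within $r$ of the orbit, every plaquette has its zero-temperature chirality whenever $|\cos v\cos\Phi+\sin v|>2r$. The remaining part of the period shrinks to zero with $r$. Thus, with probability tending to one as $T\to0$, the harmonics $m_n$ measured in each period stay close to their zero-temperature values for sizes and times up to $L^2(1+t_1)=e^{cr^2/2T}$.

Theorem 3 does not exclude that some other pattern dominates at still longer times. We therefore examine the periodic steady state, which is unique for finite $L$ and $T>0$. Denoting its average by brackets, we measure the order and its parity by
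\begin{equation}
\Gamma_0=\big\langle\overline{m(t)^2}\big\rangle,\qquad \Gamma_1=\big\langle\overline{m(t)m(t+\tau)}\big\rangle .
\end{equation}
Let $\psi=\theta-A\mathbf 1^x$. The configurations with $\psi^y=0$ form a torus $\mathcal M_0$, on which $\psi^x=\alpha_x+\sigma\pi/2$ with one free angle $\alpha_x$ for each column. The checkerboard corresponds to constant $\alpha_x$.

\medskip\noindent\textbf{Theorem 4.} \textit{Fix $\Omega$ and $L$, and let $a\to\infty$ with $\sin2a\to s_0$ and $aT\to\Theta>0$. The steady-state distribution of $\psi$ at multiples of the period converges to the distribution on $\mathcal M_0$ with density proportional to $e^{-LV/\Theta}$, where}
\begin{equation}
V=-\frac12\sum_{x,x'}\big[K_+(x-x')\cos\alpha_x\cos\alpha_{x'}+K_-(x-x')\sin\alpha_x\sin\alpha_{x'}\big]. \label{V}
\end{equation}
\textit{With $Y_k=\cos^2(k/2)/[1+\cos^2(k/2)]$, the couplings have the Fourier transforms}
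\begin{equation}
\hat K_+(k)=\frac{1+s_0}{2\Omega}\,Y_k\coth[\nu(1-Y_k)],\qquad \hat K_-(k)=\frac{1-s_0}{2\Omega}\,Y_k\tanh[\nu(1-Y_k)]. \label{K}
\end{equation}
\textit{If $1+s_0\cosh\nu\ne0$, there is a $\Theta_0(\Omega,s_0)>0$ such that for all $\Theta\le\Theta_0$,}
\begin{equation}
\lim_{L\to\infty}\lim_{a\to\infty}\Gamma_0=1,\qquad \lim_{L\to\infty}\lim_{a\to\infty}\Gamma_1=\mathrm{sgn}(1+s_0\cosh\nu). \label{lro}
\end{equation}

\noindent\textit{Proof.} We first show that the steady state concentrates on $\mathcal M_0$, using Kifer's discrete-time form of the Freidlin--Wentzell theorem.\cite{kifer} Consider Markov chains on a compact metric space whose transition probabilities obey $T\ln p_T(\psi,O)\to-\inf_{\psi'\in O}\mathcal S(\psi,\psi')$ for each open set $O$, uniformly in $\psi$, with $\mathcal S\ge0$ continuous. Let $B(\psi,\psi')$ be the infimum of the sum of $\mathcal S$ along finite sequences from $\psi$ to $\psi'$. Suppose that the points with $B(\psi,\psi)=0$ form finitely many classes under the relation $B(\psi,\psi')=B(\psi',\psi)=0$. Assign to each class the least total $B$ of a spanning tree of classes directed toward it. The theorem states that every limit of invariant distributions is carried by the classes of least cost.

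Put $H=-\sum\cos\psi^y$ and $Z=\sqrt{2T}PW$. The drift of $\psi$ is $-\nabla H-P\sin(\psi^x+A)$. Over one period, the solution is Lipschitz in the initial point and in the path $Z$, uniformly in $a$. Since $E\to0$ weakly, Gronwall's inequality shows that it converges to the solution with drift $-\nabla H$, uniformly on compact sets of data. Schilder's theorem and the contraction principle then give Kifer's hypothesis, with $\mathcal S=\min\frac14\int_0^{2\tau}|\dot\psi+\nabla H|^2dt$.

On closed paths the action equals $\frac14\int(|\dot\psi|^2+|\nabla H|^2)dt$. The classes are therefore the components of the critical set of $H$, which are finitely many by analyticity. Reversal of paths gives $B(\psi,\psi')-B(\psi',\psi)=H(\psi')-H(\psi)$, so the cost of a class is its value of $H$ plus a constant. The minimum is attained precisely on $\mathcal M_0$.

Next we derive the slow motion along $\mathcal M_0$ by the standard method of averaging with a corrector. Near $\mathcal M_0$, write $\psi^x=\alpha_x+\sigma\pi/2+\xi^x$ and $\psi^y=\xi^y$, where $\xi^x$ has zero sum in each column. Then
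\begin{equation}
d\alpha_x=-\frac1L\sum_y\sigma\cos(\alpha_x+A+\xi^x)\,dt+dZ_x , \label{col}
\end{equation}
where the column averages $Z_x$ are independent Wiener processes of variance $2Tt/L$. The drift vanishes at $\xi=0$. To lowest order, $\xi$ relaxes with a positive matrix $\Lambda$ and is forced by the projection of $-\sigma\cos(\alpha_x+A)$. On a gradient wave, $\Lambda$ is the fraction of the squared norm on the $y$ bonds.

A Fourier component $k$ of $\cos(\alpha_x+A)$ excites the wave $(k+\pi,\pi)$, whose fraction on the $x$ bonds is $Y_k$. The periodic response $\xi_{\rm p}(t;\alpha)$ thus has the $x$ component $-\sigma Y_kR_{1-Y_k}\cos(\alpha+A)$. We insert this into Eq.~(\ref{col}) and average, noting that $\cos A$ has only even harmonics and $\sin A$ only odd ones. The resulting drift is $-\nabla V_a$, where $V_a$ has the form (\ref{V}) with symbols $\sum J_n^2(a)G_n(Y_k)$, summed over even and odd $n$ respectively.

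Now $aJ_n^2\to[1+(-1)^ns_0]/\pi$. Moreover $aJ_n^2\le C$ for $|n|\le a/2$, and the other terms contribute $O(a^{-2})$. Also
\begin{equation}
\sum_{n\ \rm even}G_n(Y)=\nu Y\coth[\nu(1-Y)],\qquad \sum_{n\ \rm odd}G_n(Y)=\nu Y\tanh[\nu(1-Y)]. \label{sums}
\end{equation}
Dominated convergence gives $aV_a\to V$.

To control the errors, note that Wiener paths have finite $9/4$-variation with Gaussian tails. Hence $\|Z\|\le\epsilon$ in each period, except with probability $Ce^{-ca^{1/5}}$. We may condition on this event for $O(a)$ periods, and the noise remains symmetric. Let $\zeta=\xi-\xi_{\rm p}(0;\alpha)$ at the start of a period, and put $\varrho=\epsilon+|\zeta|$. For small $\varrho$, expansion with Eq.~(\ref{young}) gives the values one period later:
\begin{align}
\zeta'&=e^{-2\tau\Lambda}\zeta+n_1+O(\varrho^2),\nonumber\\
\alpha'&=\alpha+(Z_x(2\tau))_x-2\tau\nabla V_a(\alpha)+M(\alpha)\zeta+n_2+O(\epsilon\varrho^2).
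\end{align}
Here $n_1=O(\|Z\|)$ and $n_2=O(\epsilon\|Z\|)$ are linear in $Z$, and the matrix $M$ and its derivative are $O(\epsilon)$.

The first line brings $\varrho$ down to $O(\epsilon)$ within $O(\ln a)$ periods and keeps it there. During this transient $\alpha$ changes by $o(1)$. The term $M\zeta$ is removed by passing to $\hat\alpha=\alpha+M(\alpha)(1-e^{-2\tau\Lambda})^{-1}\zeta$. Since $\epsilon^3=o(1/a)$, the increments of $\hat\alpha$ have conditional mean $-2\tau\nabla V/a+o(1/a)$, conditional covariance $4\tau\Theta/La+o(1/a)$ times the identity, and size $O(\epsilon)$.

By the diffusion approximation theorem,\cite{ek} $\alpha$ converges in the time $t'=t/a$ to the diffusion with drift $-\nabla V$ and diffusion constant $\Theta/L$. Any limit of the steady states is invariant for this diffusion, and hence has density proportional to $e^{-LV/\Theta}$.

It remains to prove Eq.~(\ref{lro}). From Eq.~(\ref{K}),
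\[
\hat K_+(0)-\hat K_-(0)=\frac{1+s_0\cosh\nu}{2\Omega\sinh\nu}.
\]
Suppose that this is positive; otherwise exchange sine and cosine. By Eqs.~(\ref{G}) and (\ref{sums}), both symbols are nondecreasing in $Y_k$, and $\hat K_+(0)-\hat K_+(k)\ge c\sin^2(k/2)$. With constants independent of $L$, it follows that
\begin{equation}
c\sum_x\big[\sin^2\alpha_x+(\cos\alpha_x-\cos\alpha_{x+1})^2\big]\le V-V_{\min}\le C\sum_x\alpha_x^2\qquad(|\alpha_x|\le\pi).
\end{equation}
Comparing Gaussian integrals, we obtain for $\Theta\le1$
\[
\mathrm{Prob}\{V-V_{\min}>\eta\}\le e^{-L\eta/2\Theta}\,\frac{\int e^{-L(V-V_{\min})/2\Theta}d\alpha}{\int e^{-L(V-V_{\min})/\Theta}d\alpha}\le\big(Ce^{-\eta/2\Theta}\big)^L .
\]
Choose $\eta$ so small that $V-V_{\min}\le\eta$ forces all $\cos\alpha_x$ to have one sign. Then choose $\Theta_0$ so that the last bound tends to zero. As $L\to\infty$, the angles $\alpha_x$ approach in mean square a common value, $0$ or $\pi$. In the opposite case the common value is $\pm\pi/2$.

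Finally, as $a\to\infty$, $\psi$ becomes constant over any fixed time, and $A$ becomes equidistributed modulo $2\pi$. Apart from a vanishing fraction of times, $m(t)=L^{-1}\sum_x\mathrm{sgn}\cos[\alpha_x+A(t)]$. Let $\Pi(\phi)=1-2|\phi|/\pi$ on $[-\pi,\pi]$, extended periodically. Since $A(t+\tau)=-A(t)$, the quantities $\Gamma_0$ and $\Gamma_1$ tend to the averages of $\Pi(\alpha_x-\alpha_{x'})$ and $\Pi(\alpha_x+\alpha_{x'})$ over $x$, $x'$, and the limiting distribution. This gives Eq.~(\ref{lro}). \hfill$\square$

\medskip
No checkerboard form and no initial condition are assumed in Theorem 4. The steady state selects the pattern by itself, and changes parity at the same boundary $\chi=0$ as in Theorem 1. Frustration cancels the term of first order in the Bessel functions along each column. The selection is therefore made at second order, where the higher $J_n$ contribute at the same order in $a$ as $J_0$.

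\section{Harmonic Response}

We now compute the harmonics of the staggered magnetization on the stable orbits. By Theorem 3, these are also the values observed at sufficiently low temperatures.

\medskip\noindent\textbf{Theorem 5.} \textit{On each stable orbit of Theorem 1, and for each fixed $n$,}
\begin{equation}
m_n=\frac4\pi\sum_{j\ge0}\frac{(-1)^j}{2j+1}J_n\big((2j+1)a\big)\cos\Big[(2j+1)\alpha+\frac{n\pi}2\Big]+\frac2\pi\,\frac{J_n(a)\cos(\alpha+n\pi/2)}{1+2in\Omega}+O(a^{-3/4}). \label{mn}
\end{equation}

\noindent\textit{Proof.} We have $m=\mathrm{sgn}[\cos(\alpha+A)+v_1+O(\epsilon^2)]$, where now $v_1=\mathrm{Re}(e^{i\alpha}u)=O(a^{-1/2})$. The Fourier series of $\mathrm{sgn}\cos(\alpha+A)$ gives the first term of Eq.~(\ref{mn}), so it remains to find the effect of the shift.

In the region $d(t)\le a^{-1/4}$, the sign is affected only where $|\cos(\alpha+A)|\le Ca^{-1/2}$. Counting from a turning point of $A$, the first few such intervals have length $O(a^{-3/4})$. The $j$th has length $O(a^{-1}j^{-1/2})$, and $j\le Ca^{1/2}$. Their total length is $O(a^{-3/4})$.

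Divide the remaining region into half cycles of $\cos(\alpha+A)$. On each of them, $\dot A$ is constant up to a factor $1+O(a^{-1/2})$. By Eq.~(\ref{u}), the shift is constant up to $O(a^{-3/4})$. The zero is thus displaced by $v_1/|\dot A|$ within a half cycle of length $\pi/|\dot A|$, which changes the mean of $m$ there by $2v_1/\pi+O(a^{-3/4})$. Summation gives $2/\pi$ times the $n$th Fourier coefficient of $v_1$, which is the second term. \hfill$\square$

\medskip
In the even phase, Eq.~(\ref{mn}) becomes
\begin{equation}
Q=\Big(\frac{8}{\pi^3a}\Big)^{1/2}\bigg|\,3\cos\Big(a-\frac\pi4\Big)+2\sum_{j\ge1}\frac{(-1)^j\cos[(2j+1)a-\pi/4]}{(2j+1)^{3/2}}\bigg|+O(a^{-3/4}).
\end{equation}
Since $\sum_{j\ge1}(2j+1)^{-3/2}<0.69$, it follows that $Q\ge ca^{-1/2}$ throughout the part of the even window where $\sin2a\ge-1/2$. For $\cosh\nu>2$, and in particular for $\Omega\le1.19$, this is the whole window. Both frequencies simulated in Ref.~\onlinecite{jeon} lie in this range. For every frequency, then, regions with $Q>0$ and $Q=0$ recur without end, and the peaks of $Q$ decay as $I_0^{-1/2}$.

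The first term of Eq.~(\ref{mn}) is real, so that
\begin{equation}
\mathrm{Im}\,m_n=-\frac{4n\Omega}{\pi(1+4n^2\Omega^2)}\,J_n(a)\cos\Big(\alpha+\frac{n\pi}2\Big)+O(a^{-3/4}).
\end{equation}
Recall that $\pi aJ_n^2\simeq1+(-1)^n\sin2a$. Each fixed even harmonic $n\ne0$ is therefore of order $a^{-1/2}$ throughout the even phase, and each fixed odd harmonic is of this order throughout the odd phase. The harmonics of the opposite parity vanish identically by Theorem 1. In the mixed phase, away from its ends, both families are present.

In particular, $m_1$ is nonzero wherever the odd phase makes $Q$ vanish, and it takes opposite signs on the two stable orbits. It is thus an order parameter for the same broken translation symmetry that $Q$ detects in the even phase. The sharp odd peaks reported in the ``disordered'' windows\cite{jeon,lim} are consistent with this order.

\section{Conclusion}

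We have determined the checkerboard phases of the fully frustrated array under strong alternating currents of any frequency. Even and odd phases alternate infinitely often, with asymptotic boundaries $\sin(2I_0/\Omega)=-\mathrm{sech}(\pi/2\Omega)$. They are separated by mixed phases of the width given in Eq.~(\ref{width}), each bounded by two continuous transitions. All of these phases are stable uniformly in the size and have exponentially long lifetimes at low temperatures. In the limit of strong driving at fixed $I_0T$, the steady state is that of an anisotropic $XY$ chain of columns. It has full chirality order on both sides of each boundary, so the vanishing of $Q$ there reflects a change of temporal symmetry and no loss of order.

The threshold $a_0$ has not been evaluated, and the first few windows are not covered by the proofs. In Theorem 4 the limit of strong driving precedes that of large size. We have not proved long-range order in the infinite array at fixed amplitude and fixed positive temperature, nor determined the universality class of the thermal transition. The results suggest that simulations measuring $m_1$ along with $Q$ should find a thermal transition in the windows previously regarded as disordered.

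\end{document}
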